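\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\qede}{\hfill$\lrcorner$}

\title[Differential invariance of polar multiplicities]{
Differential invariance of sectional Milnor numbers
and polar multiplicities
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teissier conjectured that the Milnor numbers $\mu^*$ of the general linear
sections of an isolated hypersurface singularity depend only on its embedded
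topological type. Brian\c{c}on and Speder showed that this is false. We prove
that it is true, in every dimension, for homeomorphisms with an invertible real
derivative at the singular point, and more generally for those with a piecewise
linear tangent map. For nonisolated singularities, the same holds for the
generic L\^e numbers. These results follow from an extension of the Gau-Lipman
theorem, from the multiplicity to all the local Euler characteristics of general
linear sections, in arbitrary codimension.

If the hypothesis holds at every point, we prove that the homeomorphism
preserves all polar multiplicities, Whitney's conditions, and the canonical
Whitney stratification. No continuity of the derivative is needed.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}\label{introdef}
Let $X$ be a germ of a complex analytic set at $0\in\Cbb^n$. If $X$ has pure
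dimension~$d$, its multiplicity counts the points in which $X$ meets a general
affine subspace of codimension $d$ passing close to the origin. Subspaces of
smaller codimension give further invariants, the {\em vanishing Euler
characteristics\/} of L\^e and Teissier (\cite{LT2}). Choose general linear
forms $\ell_1,\dots,\ell_n$, and put $H_0=\Cbb^n$ and
$H_k=\{\ell_1=\cdots=\ell_k=0\}$. For $1\le k\le n$, let
\[
\chi_k(X):=\chi\bigl(X\cap B(0,\epsilon)\cap H_{k-1}\cap\{\ell_k=\eta\}\bigr),
\qquad 0<|\eta|\ll\epsilon\ll1,
\]
where $B(x,\epsilon)$ denotes a closed ball. Set $\chi_0(X)=1$, and
$\chi_k(X)=0$ for $k>n$. These numbers extend by linearity to germs of
constructible functions $\alpha=\sum_i a_i\one_{X_i}$, with
$\chi_0(\alpha)=\alpha(0)$. We record them in the polynomial
\[
\Gamma_\alpha(u):=\sum_{k\ge0}\bigl(\chi_k(\alpha)-\chi_{k+1}(\alpha)\bigr)\,u^k,
\]
and write $\Gamma_X$ when $\alpha=\one_X$.

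The definition uses complex linear subspaces, and these are not preserved even
by real linear changes of coordinates. We will show that $\Gamma_\alpha$ is
nevertheless invariant under a large class of homeomorphisms.

Let $\varphi:(X,0)\to(X',0)$ be a homeomorphism between analytic germs in
$\Cbb^n$; the case $X=X'=\Cbb^n$ is allowed. A homeomorphism
$\tau:\Cbb^n\to\Cbb^n$ is a {\em tangent map\/} of $\varphi$ at $0$ if there are
positive numbers $r_j,s_j\to0$ such that the rescaled maps
\[
\varphi_j: r_j^{-1}X\to s_j^{-1}X',\qquad \varphi_j(v)=\varphi(r_jv)/s_j
\]
satisfy $|\varphi_j-\tau|\to0$ and $|\varphi_j^{-1}-\tau^{-1}|\to0$, uniformly
on the intersection of their domains with any fixed ball. We call $\tau$
{\em piecewise linear\/} if there are countably many invertible $\Rbb$-linear
maps $A_1,A_2,\dots$ such that $\tau(v)\in\{A_1v,A_2v,\dots\}$ for every $v$.

The basic example is a homeomorphism with an invertible real derivative at $0$,
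meaning that $\varphi(x)=Ax+o(|x|)$ for some $A\in GL_{2n}(\Rbb)$. Then $A$ is a
tangent map, with $r_j=s_j$. By the Arzel\`a-Ascoli theorem, a bi-Lipschitz
homeomorphism of $(\Cbb^n,0)$ pieced together from finitely many $C^1$
diffeomorphisms has a piecewise linear tangent map. For $n\ge2$, so does a
quasiconformal homeomorphism whose dilatation tends to $1$ at the origin, by
compactness of normalized quasiconformal maps and Liouville's theorem.

\begin{theorem}\label{main}
Let $\varphi:(X,0)\to(X',0)$ be a homeomorphism with a piecewise linear tangent
map at $0$. If $\alpha$, $\alpha'$ are constructible functions on $X$, $X'$ such
that $\alpha=\alpha'\circ\varphi$, then
\[
\Gamma_\alpha(u)=\Gamma_{\alpha'}(u).
\]
In particular, $\chi_k(X)=\chi_k(X')$ for all $k$.
\end{theorem}

\subsection{}\label{introapp}
Our main application concerns a conjecture of Teissier. Let
$f:(\Cbb^n,0)\to(\Cbb,0)$ have an isolated singularity, let $\mu^{(i)}$ be the
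Milnor number of its restriction to a general $i$-dimensional subspace, and let
$\mu^*=(\mu^{(n)},\dots,\mu^{(1)})$. Zariski asked whether the multiplicity
$\mu^{(1)}+1$ depends only on the embedded topological type of the hypersurface
$V(f)$ (\cite{Z}). Teissier conjectured this for the whole sequence $\mu^*$
(\cite{T1}). Brian\c{c}on and Speder disproved Teissier's conjecture
(\cite{BS}), and a negative answer to Zariski's question has recently been
announced (\cite{OAI}).

Under a differentiability hypothesis, Zariski's question has long been known to
have a positive answer. Ephraim and Trotman proved this for $C^1$
diffeomorphisms (\cite{E1}, \cite{Tr}). Gau and Lipman proved it, in any
codimension, for homeomorphisms which are differentiable at the origin together
with their inverses (\cite{GL}). We prove Teissier's conjecture for the same
class of maps, and for the larger class introduced above.

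\begin{theorem}\label{mustar}
Let $f$, $f'$ be reduced holomorphic germs at $0\in\Cbb^n$, $n\ge2$. Assume that
a homeomorphism of $(\Cbb^n,0)$ maps $V(f)$ onto $V(f')$ and has a piecewise
linear tangent map at $0$. If the singularities are isolated, then
\[
\mu^*(f)=\mu^*(f').
\]
For arbitrary singularities, $f$ and $f'$ have the same generic L\^e numbers and
the same relative polar multiplicities.
\end{theorem}

For a set of pure dimension $d$ and arbitrary codimension, the numbers that
govern equisingularity are the {\em polar multiplicities\/} $m_0,\dots,m_{d-1}$.
Here $m_j$ is the multiplicity of the general polar variety of codimension $j$
(\cite{LT1}, \cite{T2}), so that $m_0$ is the usual multiplicity.

\begin{theorem}\label{whitney}
Let $\varphi:X\to X'$ be a homeomorphism between pure-dimensional analytic
subsets of open sets of $\Cbb^n$, with a piecewise linear tangent map at every
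point. Then:
\begin{itemize}
\item[(i)] $m_j(X,x)=m_j(X',\varphi(x))$ for all $j$ and all $x\in X$.
\item[(ii)] If $Y\subseteq X$ and $\varphi(Y)$ are complex submanifolds, then
$(X_\reg,Y)$ satisfies Whitney's conditions if and only if
$(X'_\reg,\varphi(Y))$ does.
\item[(iii)] $\varphi$ maps the canonical Whitney stratification of $X$ to that
of $X'$.
\end{itemize}
\end{theorem}

As far as we know, Theorems~\ref{main}, \ref{mustar}, and~\ref{whitney}(i) are
new even for $C^1$ diffeomorphisms. For such maps the two ends of the sequence
$\chi_1,\dots,\chi_d$ are accessible: $\chi_d$ is the multiplicity, and $\chi_1$
is determined by the characteristic cycle. The intermediate terms are the issue.
Parts (ii) and (iii) of Theorem~\ref{whitney} are familiar for $C^1$
diffeomorphisms. Their content here is that conditions on limits of tangent
spaces are preserved by maps whose derivatives need not have limits.

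The Gau-Lipman theorem was previously extended in other directions. Huang and
Lipman treat Segre classes of normal cones under $C^1$ equivalence (\cite{HL}).
Sampaio removes the requirement that $\varphi$ be an ambient homeomorphism
(\cite{S2}, Theorem~4.1); this is the case $\alpha=\one_X$, $k=d$ of
Theorem~\ref{main}, for maps with an invertible derivative. For normal surfaces,
Neumann and Pichon recover the general hyperplane section, up to
equisingularity, from the outer Lipschitz geometry (\cite{NP}).

We do not settle whether $\mu^*$ is invariant under all bi-Lipschitz
homeomorphisms; see \cite{S3} for recent progress on the multiplicity. Such maps
have tangent maps, possibly after enlarging the ambient space (\cite{S1}), and
they can change the multiplicity in higher codimension (\cite{BFSV}). Thus the
words `piecewise linear' cannot be dropped from Theorem~\ref{main}.

\subsection{}
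Theorem~\ref{main} is proved in \S\ref{cones}. Gau and Lipman reduce their
theorem to the components of the tangent cone, counted with multiplicities. We
follow the same plan, but the tangent cone retains too little information for
our purposes, and we replace it by Verdier's specialization of $\alpha$. This
reduces the problem to two irreducible cones related by a real linear map. By a
theorem of Ephraim (\cite{E2}), such cones differ by the complex conjugation of
one factor of a product. A partial conjugation can change the embedded topology
of general linear sections (Example~\ref{zariskipair}). To see that it preserves
their Euler characteristics, we convert these into a Chern-Schwartz-MacPherson
class by a formula of Aluffi (\cite{Al}; see also \cite{Oh}), and apply the
formula of Aluffi and Marcolli for the class of a join (\cite{AM}).

Theorem~\ref{mustar} is deduced in \S\ref{numbers}. In \S\ref{strat} we express
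the local Euler obstruction in terms of the operations $\chi_k$, and use this to
prove Theorem~\ref{whitney}.


\section{Germs and cones}\label{cones}

\subsection{Constructible functions}\label{constr}
All analytic sets are reduced. A {\em constructible function\/} is a locally
finite sum $\alpha=\sum_i a_i\one_{Z_i}$, where the $a_i$ are integers and the
$Z_i$ are closed complex analytic sets. Functions on a closed analytic set are
extended by zero to the ambient space. For $K$ compact and subanalytic we write
$\chi(K;\alpha)=\sum_i a_i\,\chi(K\cap Z_i)$. The push-forward by a proper
holomorphic map is $(\pi_*\alpha)(x)=\chi(\pi^{-1}(x);\alpha)$. A {\em cone\/}
is an algebraic subset of a complex vector space stable under scalar
multiplication.

\begin{lemma}\label{decomp}
Let $h:Z\to Z'$ be a homeomorphism of analytic sets, and let $\alpha$, $\alpha'$
be constructible functions with $\alpha=\alpha'\circ h$. Then there are locally
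finite expressions
\[
\alpha=\sum_i a_i\one_{Z_i},\qquad \alpha'=\sum_i a_i\one_{h(Z_i)}
\]
in which all $Z_i$ and $h(Z_i)$ are irreducible analytic sets. If
$Z=Z'=\Cbb^n$ and $\alpha$, $\alpha'$ are $\Cbb^*$-invariant, then the sums are
finite and these sets may be taken to be cones.
\end{lemma}

\begin{proof}
The closures $S$, $S'$ of $\{\alpha\ne0\}$, $\{\alpha'\ne0\}$ are analytic, and
$h(S)=S'$. A homeomorphism of analytic sets maps irreducible components onto
irreducible components (\cite{GL}, Lemma~A.8). Let $Z_i$ be the components of
$S$, and let $a_i$ be the general value of $\alpha$ on $Z_i$. The functions
$\alpha-\sum a_i\one_{Z_i}$ and $\alpha'-\sum a_i\one_{h(Z_i)}$ are
constructible, correspond under $h$, and have supports of smaller dimension. We
conclude by induction. In the $\Cbb^*$-invariant case, $S$, $S'$, and their
finitely many components are cones at each step.
\end{proof}

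Let $g$ be a holomorphic function. The {\em nearby cycle\/} function
$\Psi_g\alpha$ on $\{g=0\}$ is defined by
\[
(\Psi_g\alpha)(x):=\chi\bigl(B(x,\epsilon)\cap\{g=\eta\};\alpha\bigr),
\qquad 0<|\eta|\ll\epsilon\ll1.
\]
It depends only on the values of $\alpha$ where $g\ne0$. In this notation,
$\chi_k(\alpha)=\Psi_{\ell_k}(\alpha|_{H_{k-1}})(0)$ for $1\le k\le n$. We use
three standard facts (\cite{AC}, \cite{V}, \cite{Sch}).
\begin{itemize}
\item[(N1)] If $\pi$ is proper, then
$\Psi_g(\pi_*\alpha)=\pi_*(\Psi_{g\circ\pi}\alpha)$.
\item[(N2)] Suppose that in local coordinates $g$ is a unit times
$y_1^{N_1}\cdots y_p^{N_p}$, with the $N_i\ge0$ not all zero, and that $\alpha$
is the indicator function of $\{y_1\cdots y_p\ne0\}$. Then $(\Psi_g\alpha)(0)$
equals $N_1$ if $p=1$, and equals $0$ if $p>1$.
\item[(N3)] Let $Z$ be a closed analytic set, and let $0<\epsilon'<\epsilon$ be
sufficiently small. For all sufficiently small $\eta\ne0$, the inclusions among
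the sets $Z\cap B(x,\delta)\cap\{g=\eta\}$, $\epsilon'\le\delta\le\epsilon$, are
homotopy equivalences.
\end{itemize}

\subsection{Specialization and general linear sections}\label{spec}
Let $\alpha$ be constructible near $0\in\Cbb^n$, and let
$\tilde\alpha(w,t)=\alpha(tw)$ for $(w,t)$ near $\Cbb^n\times\{0\}$ in
$\Cbb^n\times\Cbb$. Verdier's {\em specialization\/} of $\alpha$ (\cite{V}) is
the function on $\Cbb^n$ given by
\[
(\Sp\alpha)(v):=(\Psi_t\tilde\alpha)(v,0).
\]
For a closed analytic set $Z$, this means
\begin{equation}\label{spball}
(\Sp\one_Z)(v)=\chi\bigl(r^{-1}Z\cap B(v,\delta)\bigr),\qquad 0<r\ll\delta\ll1.
\end{equation}
In particular, $\Sp\one_C=\one_C$ if $C$ is a cone. The next statement is
probably familiar to specialists.

\begin{prop}\label{sections}
The restriction of $\Sp\alpha$ to $\Cbb^n\smallsetminus\{0\}$ is the pull-back
of a constructible function $\hat\alpha$ on $\Pbb^{n-1}$. For general
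$\ell_1,\dots,\ell_n$ and $1\le k\le n$,
\[
\chi_k(\alpha)=\chi(\Pbb H_{k-1};\hat\alpha)-\chi(\Pbb H_k;\hat\alpha).
\]
Consequently, $\chi_k(\alpha)=\chi_k(\Sp\alpha)$ for all $k\ge1$.
\end{prop}

\begin{proof}
The statement is linear in $\alpha$, and it is clear for $\alpha=\one_{\{0\}}$,
with $\hat\alpha=0$. By resolution of singularities and induction on the
dimension of the support, we may assume that
$\alpha=\pi_*\one_{Y\smallsetminus D}$. Here $\pi$ is a proper map from a
manifold $Y$ to a neighborhood $U$ of $0$, $D=\bigcup E_i$ is a divisor with
simple normal crossings, and the ideal of $0$ pulls back to the ideal of a
divisor $\sum N_iE_i$ with $N_i\ge0$. The map $y\mapsto[\pi(y)]$ then extends to
a holomorphic map $\rho:Y\to\Pbb^{n-1}$. Let $E_i^\circ$ be the complement in
$E_i$ of the other components of $D$.

Consider
\[
\tilde Y:=\{(y,w,t)\in Y\times(\Cbb^n\smallsetminus\{0\})\times\Cbb
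\;:\;\rho(y)=[w],\ \pi(y)=tw\}.
\]
This is a $\Cbb^*$-bundle over $Y$, on which the divisor of $t$ is the pull-back
of $\sum N_iE_i$. The projection of $\tilde Y$ to
$\{(w,t):w\ne0,\ tw\in U\}$ is proper. Where $t\ne0$, it pushes the pull-back of
$\one_{Y\smallsetminus D}$ forward to $\tilde\alpha$. Its fiber over $(v,0)$ is
$\pi^{-1}(0)\cap\rho^{-1}([v])$. By (N1) and (N2), for $v\ne0$ we have
$(\Sp\alpha)(v)=\hat\alpha([v])$, with
\[
\hat\alpha=\sum_i N_i\,\rho_*\one_{E_i^\circ}.
\]
This function is constructible, since $E_i$ is compact whenever $N_i>0$.

Now let $Y_k=\rho^{-1}(\Pbb H_k)$. By Bertini's theorem, $D$ and the divisors
$\rho^{-1}\{\ell_j=0\}$ together have simple normal crossings near
$\pi^{-1}(0)$. We have $\alpha|_{H_{k-1}}=\pi_*\one_{Y_{k-1}\smallsetminus D}$,
and the divisor of $\ell_k\circ\pi$ on $Y_{k-1}$ is
$Y_k+\sum N_i(E_i\cap Y_{k-1})$. A second application of (N1) and (N2) gives
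\[
\chi_k(\alpha)=\sum_i N_i\,
\chi\bigl(E_i^\circ\cap(Y_{k-1}\smallsetminus Y_k)\bigr),
\]
which is the stated formula. Finally, $\Sp\alpha$ is a combination of indicator
functions of cones, so $\Sp(\Sp\alpha)=\Sp\alpha$. The last assertion follows.
\end{proof}

\subsection{Specialization and tangent maps}
The following step does not use piecewise linearity.

\begin{prop}\label{spinv}
Let $\tau$ be a tangent map of $\varphi:(X,0)\to(X',0)$, and let $\alpha$,
$\alpha'$ be constructible functions on $X$, $X'$ with
$\alpha=\alpha'\circ\varphi$. Then
\[
\Sp\alpha=(\Sp\alpha')\circ\tau.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{decomp} we may assume that $\alpha=\one_Z$ and
$\alpha'=\one_{Z'}$, where $Z$ and $Z'=\varphi(Z)$ are closed analytic sets. Fix
$v\in\Cbb^n$, let $v'=\tau(v)$, and put
\[
F_j(\delta)=r_j^{-1}Z\cap B(v,\delta),\qquad
F'_j(\delta)=s_j^{-1}Z'\cap B(v',\delta).
\]
Choose small radii $\delta'_1$, $\delta_1$, $\delta'_2<\delta'_1$,
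$\delta_2<\delta_1$, in this order, so that
\begin{gather*}
\tau\bigl(B(v,\delta_1)\bigr)\subseteq B(v',\delta'_1/2),\qquad
\tau^{-1}\bigl(B(v',\delta'_2)\bigr)\subseteq B(v,\delta_1/2),\\
\tau\bigl(B(v,\delta_2)\bigr)\subseteq B(v',\delta'_2/2).
\end{gather*}
For large $j$, the definition of a tangent map gives continuous maps
\[
F_j(\delta_2)\xrightarrow{\ \varphi_j\ }F'_j(\delta'_2)
\xrightarrow{\ \varphi_j^{-1}\ }F_j(\delta_1)
\xrightarrow{\ \varphi_j\ }F'_j(\delta'_1).
\]
Both compositions of consecutive arrows are inclusions. They are homotopy
equivalences for large $j$, by (N3) applied to the function $t$ on
$\{(w,t):tw\in Z\}$ and on $\{(w,t):tw\in Z'\}$. Hence the middle arrow is both
surjective and injective in homology. Its source and target thus have the same
Euler characteristic, and \eqref{spball} gives the result.
\end{proof}

\subsection{Cones with two complex structures}
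Write $C\cong C'$ if a $\Cbb$-linear isomorphism between the spans of two cones
maps $C$ onto $C'$, and write $\overline C$ for the complex conjugate of $C$.
The next lemma is the homogeneous case of Ephraim's description of the
irreducible germs with a given real analytic structure (\cite{E2}). We include
a short proof.

\begin{lemma}\label{ephraim}
Let $C,C'\subseteq\Cbb^n$ be irreducible cones with $C'=A(C)$ for some
$A\in GL_{2n}(\Rbb)$. Then there are cones $C_+$, $C_-$ such that
\[
C\cong C_+\times C_-,\qquad C'\cong C_+\times\overline{C_-}.
\]
\end{lemma}

\begin{proof}
Let $J$ be multiplication by $i$, and let $J'=A^{-1}JA$. Then $C$ is an
irreducible cone for both complex structures, and $A$ identifies $(C,J')$ with
$(C',J)$. The real span $W$ of $C$ and the vertex $K=\{w:C+w=C\}$ are complex
subspaces for both structures. For either structure,
$C\cong(C/K)\times\Cbb^{\dim K}$. Since a linear factor may be absorbed in
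$C_+$, we may pass to $W/K$. Thus we assume that $C$ spans $W$ and that $K=0$.

We first show that $J'$ commutes with $J$. Using the structure $J$, write
$J'=P+Q$ with $P$ linear and $Q$ antilinear. Let $g$ belong to the ideal $I$ of
$C$. The maps $e^{\theta J'}$, $\theta\in\Rbb$, preserve $C$, so $dg_v(J'v)=0$
for $v\in C$. The function
\[
(v,w)\mapsto dg_v(Pv+Qw)
\]
on $C_\reg\times C_\reg$ is holomorphic in $v$, antiholomorphic in $w$, and zero
on the diagonal. As $C_\reg$ is connected, it vanishes identically. Comparing
its values at $(v,w)$ and $(v,2w)$ gives $dg_v(Qw)=0$. Hence differentiation in
the direction $Qw$ preserves $I$. By Taylor's formula, $C$ is invariant under
translation by $Qw$. Since $K=0$, we get $Qw=0$ for all $w\in C_\reg$, and
therefore $Q=0$.

It follows that $W=W_+\oplus W_-$, where $W_\pm$ is the complex subspace on
which $J'=\pm J$. Let $C_\pm$ be the closure of the projection of $C$ to
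$W_\pm$; these are irreducible cones. On a dense open subset of $C$, the point
$v$ is nonsingular for both structures, and the two projections have ranks
$\dim C_\pm$ at $v$. There $T_vC$ is stable under $J$ and $J'$, so
\[
T_vC=(T_vC\cap W_+)\oplus(T_vC\cap W_-).
\]
Thus $\dim C=\dim C_++\dim C_-$, and the inclusion $C\subseteq C_+\times C_-$ is
an equality. Replacing $J$ by $J'$ leaves the first factor unchanged and
conjugates the second.
\end{proof}

\subsection{Chern classes and products of cones}\label{joins}
For a closed algebraic set $Z\subseteq\Pbb^{n-1}$, write the push-forward of its
Chern-Schwartz-MacPherson class as $\sum_r c_r[\Pbb^r]$, and put
$\gamma_Z(t)=\sum_r c_rt^r$. Let $Z_r=Z\cap\Pbb H_r$. We need two formulas. The
first is Theorem~1.1 of \cite{Al}:
\begin{equation}\label{invol}
(t+1)\sum_{r\ge0}\chi(Z_r)\,(-t)^r=t\,\gamma_Z(-t-1)+\gamma_Z(0).
\end{equation}
The second concerns the join $Z*Z'$ of closed sets lying in disjoint linear
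subspaces (\cite{AM}, Theorem~3.13; in this form, \cite{Al}, \S4.6):
\begin{equation}\label{join}
1+t\,\gamma_{Z*Z'}(t)=\bigl(1+t\,\gamma_Z(t)\bigr)\bigl(1+t\,\gamma_{Z'}(t)\bigr).
\end{equation}

\begin{prop}\label{linear}
For all cones $C_1$, $C_2$ we have
$\Gamma_{C_1\times C_2}=\Gamma_{C_1}\Gamma_{C_2}$. If $C$, $C'$ are irreducible
cones with $C'=A(C)$ for some $A\in GL_{2n}(\Rbb)$, then $\Gamma_C=\Gamma_{C'}$.
\end{prop}

\begin{proof}
Let $C$ be any cone, and let $Z=\Pbb C$. By Proposition~\ref{sections},
$\chi_k(C)=\chi(Z_{k-1})-\chi(Z_k)$ for $k\ge1$. Subtract
$\gamma_Z(0)=\chi(Z)$ from both sides of \eqref{invol}, divide by $t$, and set
$t=-u$. This gives $\sum_{k\ge1}\chi_k(C)\,u^{k-1}=\gamma_Z(u-1)$, and hence
\[
\Gamma_C(u)=1+(u-1)\sum_{k\ge1}\chi_k(C)\,u^{k-1}=1+(u-1)\,\gamma_{\Pbb C}(u-1).
\]
In particular, $\Gamma_C$ does not depend on the vector space containing $C$.
Since $\Pbb(C_1\times C_2)=\Pbb C_1*\Pbb C_2$, the first assertion follows from
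\eqref{join}.

Conjugation of the whole ambient space maps complex subspaces to complex
subspaces, so $\Gamma_{\overline{C}}=\Gamma_C$ for every cone. With the notation
of Lemma~\ref{ephraim}, we obtain
\[
\Gamma_{C'}=\Gamma_{C_+}\Gamma_{\overline{C_-}}=\Gamma_{C_+}\Gamma_{C_-}=\Gamma_C.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\tau$ be a piecewise linear tangent map of $\varphi$. By
Propositions~\ref{sections} and~\ref{spinv}, $\Sp\alpha$ and $\Sp\alpha'$ are
$\Cbb^*$-invariant constructible functions which correspond under $\tau$.
Lemma~\ref{decomp} gives finite sums
\[
\Sp\alpha=\sum_i b_i\one_{C_i},\qquad \Sp\alpha'=\sum_i b_i\one_{C'_i},
\]
where $C_i$ and $C'_i=\tau(C_i)$ are irreducible cones.

Fix $i$. The countably many closed sets $\{v\in C_i:\tau(v)=A_mv\}$ cover $C_i$.
By Baire's theorem, $\tau$ agrees with some $A=A_m$ on a nonempty open subset
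$\Omega$ of $C_i$. If a polynomial $g$ vanishes on $C'_i$, then the real
analytic function $g\circ A$ vanishes on $\Omega$, and hence on the connected
manifold $(C_i)_\reg$. Thus $A(C_i)\subseteq C'_i$. The same argument applies to
$A^{-1}$ and the open subset $\tau(\Omega)$ of $C'_i$, so $A(C_i)=C'_i$.

Now Propositions~\ref{sections} and~\ref{linear} give, for $k\ge1$,
\[
\chi_k(\alpha)=\sum_i b_i\,\chi_k(C_i)=\sum_i b_i\,\chi_k(C'_i)=\chi_k(\alpha').
\]
Since also $\alpha(0)=\alpha'(0)$, we have $\Gamma_\alpha=\Gamma_{\alpha'}$.
\qed

\subsection{}
One might expect Proposition~\ref{linear} to be explained by an ambient
homeomorphism between general linear sections of $\Pbb C$ and $\Pbb C'$. The
following example shows that real linear maps do not in general provide such
homeomorphisms. It uses the device, going back to Rybnikov, of combining an
arrangement with its conjugate (cf.~\cite{GB2}).

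\begin{example}\label{zariskipair}
Guerville-Ball\'e constructs an arrangement $N\subseteq\Pbb^2$ of twelve lines
such that no homeomorphism $(\Pbb^2,N)\to(\Pbb^2,\overline N)$ preserves the
orientations of the lines (\cite{GB}, \S3). Any two of its lines are joined by a
chain of lines meeting at points of multiplicity $\ge3$. Let $g$ be an equation
of $N$, and let $\bar g$ be the polynomial with conjugate coefficients. The real
linear map $(x,y)\mapsto(x,\bar y)$ of $\Cbb^3\times\Cbb^3$ sends
\[
X=\{g(x)\,g(y)=0\}\qquad\text{onto}\qquad X'=\{g(x)\,\bar g(y)=0\}.
\]
By Theorem~\ref{main}, $\Gamma_X=\Gamma_{X'}$.

General plane sections of $\Pbb X$ and $\Pbb X'$ are transversal unions
$N_1\cup N_2$ and $N_1\cup\overline{N_2}$, where $N_1$, $N_2$ are projectively
equivalent to $N$. Suppose that a homeomorphism of $\Pbb^2$ maps the first union
to the second. It preserves the multiplicities of points, so it maps one copy of
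$N$ to $N_1$ and the other to $\overline{N_2}$. It acts on $H_2(\Pbb^2)$ by
$\pm1$, so it preserves the orientations of all the lines or reverses them all.
Composing with conjugation in the second case, we obtain a homeomorphism
$(\Pbb^2,N)\to(\Pbb^2,\overline N)$ of the excluded kind. Hence the two sections
have different embedded topological types.
\qede\end{example}


\section{Milnor, L\^e, and polar numbers}\label{numbers}

\subsection{Isolated singularities}\label{isolated}
Let $X$ be an isolated complete intersection singularity of dimension $d$. For
$1\le k\le d$, the set defining $\chi_k(X)$ is a Milnor fiber of the isolated
complete intersection singularity $X\cap H_k$. It is a bouquet of spheres of
dimension $d-k$ (\cite{Ha}), and so
\[
\chi_k(X)=1+(-1)^{d-k}\mu(X\cap H_k).
\]
Theorem~\ref{main} therefore has the following consequence.

\begin{corol}\label{icis}
Let $X$, $X'$ be isolated complete intersection singularities of dimension $d$,
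related by a homeomorphism with a piecewise linear tangent map at $0$. Then
$\mu(X\cap H_k)=\mu(X'\cap H_k)$ for $1\le k\le d$.
\end{corol}

For a hypersurface, these numbers are $\mu^{(n-1)},\dots,\mu^{(1)}$. The
remaining number $\mu^{(n)}$ is an invariant of the embedded topological type
(\cite{Le}, \cite{T1}). This proves the first assertion of
Theorem~\ref{mustar}.

Teissier proved that a family of isolated hypersurface singularities with
constant $\mu^*$ is Whitney equisingular (\cite{T1}). We obtain a criterion in
which the members of the family are compared one at a time.

\begin{corol}
Let $(X_t,0)\subseteq(\Cbb^n,0)$ be an analytic family of isolated hypersurface
singularities. Suppose that for each $t$ some homeomorphism of $(\Cbb^n,0)$ with
a piecewise linear tangent map at $0$ maps $X_0$ onto $X_t$. Then the family is
Whitney equisingular.
\end{corol}

No continuity or uniformity in $t$ is required of these homeomorphisms.

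\subsection{Polar multiplicities}\label{polar}
Let $X$ be a germ of pure dimension $d\ge1$, with local Euler obstruction
$\Eu_X$ and polar multiplicities $m_j=m_j(X,0)$. We recall the following facts.
\begin{itemize}
\item[(E1)] $\Eu_X(0)=\sum_{j=0}^{d-1}(-1)^jm_j$. A general linear section of
$X$ through $0$, of dimension $e\ge1$, has polar multiplicities
$m_0,\dots,m_{e-1}$ (\cite{LT1}, \S\S4.1 and~5.1).
\item[(E2)] If a submanifold $H$ is transversal at $x$ to a Whitney
stratification of $X$, then $\Eu_{X\cap H}(x)=\Eu_X(x)$ (see \cite{Sch}).
\item[(E3)] $\chi_1(\Eu_X)=\Eu_X(0)$ (\cite{BLS}, Theorem~3.1).
\end{itemize}
A general $H_{k-1}$ is transversal to a given Whitney stratification in a
punctured neighborhood of $0$. Hence, for $1\le k\le d$,
\begin{equation}\label{chiEu}
\chi_k(\Eu_X)=\chi_1(\Eu_{X\cap H_{k-1}})=\Eu_{X\cap H_{k-1}}(0)
=\sum_{j=0}^{d-k}(-1)^jm_j.
\end{equation}
Since $\chi_0(\Eu_X)=\chi_1(\Eu_X)$ and $\chi_k(\Eu_X)=0$ for $k>d$, we get
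\begin{equation}\label{GammaEu}
\Gamma_{\Eu_X}(u)=\sum_{j=0}^{d-1}(-1)^j\,m_j\,u^{d-j}.
\end{equation}
For $X=\{0\}$ we have $\Eu_X=\one_{\{0\}}$ and $\Gamma_{\Eu_X}=1$.

\subsection{Nonisolated singularities}
We now complete the proof of Theorem~\ref{mustar}. Let $X=V(f)$ with $f$
reduced. For $1\le k\le n-1$, the relative polar multiplicity $p^k$ is the
multiplicity at $0$ of the general $k$-dimensional relative polar variety of
$f$. By a theorem of L\^e, applied to $f|_{H_{k-1}}$, the set defining
$\chi_k(X)$ is a bouquet of $p^k$ spheres of dimension $n-1-k$ (see \cite{Ma2}).
Thus
\[
\chi_k(X)=1+(-1)^{n-1-k}p^k,
\]
and Theorem~\ref{main} gives the invariance of the $p^k$.

For $x\in X$, let $\nu_f(x)+1$ be the Euler characteristic of the Milnor fiber
of $f$ at $x$. The function $\nu_f$ is constructible, so we may write
\[
\nu_f=\sum_Y(-1)^{n-1-\dim Y}c_Y\,\Eu_Y,
\]
where $Y$ runs over finitely many irreducible germs. The $c_Y$ are the
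coefficients of the characteristic cycle of the vanishing cycles of $f$. Massey
shows that the generic L\^e numbers of $f$ are
\[
\lambda^0=c_{\{0\}},\qquad
\lambda^k=\sum_{\dim Y\ge k}c_Y\,m_{\dim Y-k}(Y,0)\quad(k\ge1)
\]
(\cite{Ma1}; \cite{Ma2}, Chapter~10). By \eqref{GammaEu}, this says that
\[
\Gamma_{\nu_f}(u)=\sum_{k\ge0}(-1)^{n-1-k}\lambda^k\,u^k.
\]
The Euler characteristic of the Milnor fiber of a reduced hypersurface depends
only on its embedded topological type (\cite{Le}). If $\varphi$ is the
homeomorphism in Theorem~\ref{mustar}, we therefore have
$\nu_f=\nu_{f'}\circ\varphi$. Theorem~\ref{main} gives
$\Gamma_{\nu_f}=\Gamma_{\nu_{f'}}$, so $f$ and $f'$ have the same generic L\^e
numbers.
\qed


\section{Whitney conditions}\label{strat}

\subsection{}
In view of \eqref{GammaEu}, Theorem~\ref{main} will give the invariance of the
polar multiplicities once we know that $\varphi$ preserves the function $\Eu_X$.
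This is not evident, because $\Eu_X$ is defined through limits of tangent
spaces. We will obtain it from $\one_X$ by operations to which
Theorem~\ref{main} applies.

We use Teissier's numerical criterion (\cite{T2}, Chapter~V, Theorem~1.2): if
$X$ is pure-dimensional and $Y\subseteq X$ is a complex submanifold, then
$(X_\reg,Y)$ satisfies Whitney's conditions if and only if all the polar
multiplicities of $X$ are locally constant on $Y$.

\subsection{The Euler obstruction from linear sections}
Let $\alpha$ be a constructible function on an analytic set $X$. For $k\ge1$ and
$x\in X$, define $(T_k\alpha)(x)$ to be the number $\chi_k$ of the germ of
$\alpha$ at $x$.

\begin{lemma}\label{Tk}
The function $T_k\alpha$ is constructible. If $X$ has pure dimension $d$, then
\[
\Eu_X=T_1T_2\cdots T_d\,\one_X.
\]
\end{lemma}

\begin{proof}
Choose a Whitney stratification of $X$, with connected strata on which $\alpha$
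is constant. Locally, $\alpha$ is an integer combination of the Euler
obstructions of the closures of the strata. By \eqref{chiEu} and Teissier's
criterion, $T_k\alpha$ is again constant on the strata. In particular it is
constructible.

Let $x$ lie in a stratum $S$, and translate $x$ to the origin. If
$\dim S\ge k-1$, a general $H_{k-1}$ is transversal to $S$ at $x$, and hence to
all strata near $x$. There are two cases.
\begin{itemize}
\item[(a)] If $\dim S\ge k$, then $\ell_k$ is a submersion on $S\cap H_{k-1}$ at
$x$. Thom's isotopy lemma gives $(T_k\alpha)(x)=\alpha(x)$.
\item[(b)] If $\dim S=k-1$, then near $x$ the set
$H_{k-1}\smallsetminus\{x\}$ meets only strata of dimension $\ge k$. So
$(T_k\alpha)(x)$ depends only on the values of $\alpha$ on those strata.
Moreover, if $X$ has pure dimension $d\ge k$, then \eqref{chiEu} and (E2) give
$(T_k\Eu_X)(x)=\Eu_{X\cap H_{k-1}}(x)=\Eu_X(x)$.
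\end{itemize}
Now fix any Whitney stratification of $X$. Put $\alpha_d=\one_X$, and
$\alpha_{k-1}=T_k\alpha_k$ for $k=d,\dots,1$. All these functions are constant
on the strata. We claim that $\alpha_k=\Eu_X$ on the strata of dimension
$\ge k$. This holds for $k=d$, since those strata lie in $X_\reg$. Statements
(a) and (b) give the step from $k$ to $k-1$. The case $k=0$ is the required
formula.
\end{proof}

\subsection{Proof of Theorem~\ref{whitney}}
The homeomorphic sets $X$, $X'$ have the same dimension $d$. If $\alpha$,
$\alpha'$ are constructible and $\alpha=\alpha'\circ\varphi$, then
Theorem~\ref{main}, applied at every point, shows that
\[
T_k\alpha=(T_k\alpha')\circ\varphi.
\]
By Lemma~\ref{Tk}, $T_k\alpha$ and $T_k\alpha'$ are constructible, so this may
be iterated. Starting from $\one_X=\one_{X'}\circ\varphi$, we obtain
$\Eu_X=\Eu_{X'}\circ\varphi$. Applying Theorem~\ref{main} to these two functions
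and using \eqref{GammaEu} proves~(i). Part (ii) follows from (i) and Teissier's
criterion.

The canonical Whitney stratification is defined by a filtration
$X=F_0\supseteq F_1\supseteq\cdots$ by closed analytic sets. Here $F_{i+1}$
consists of the points of $F_i$ near which the polar multiplicities of the
irreducible components of $F_0,\dots,F_i$, extended by zero, are not all
constant on $F_i$ (\cite{T2}, Chapter~VI, \S3). Let $F'_i$ be the corresponding
filtration of $X'$, and assume that $\varphi(F_j)=F'_j$ for $j\le i$. Then
$\varphi$ maps the irreducible components of each $F_j$ onto those of $F'_j$.
Its restriction to each component still has a piecewise linear tangent map at
every point. By (i), applied to these restrictions,
$\varphi(F_{i+1})=F'_{i+1}$. This proves (iii) by induction.
\qed

\subsection{}
In contrast with Theorems~\ref{main} and~\ref{mustar}, a hypothesis at a single
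point does not suffice for Theorem~\ref{whitney}(i), even at that point.

\begin{example}
Consider the surfaces
\[
X=\{z^2=x(x^2+y^2)\},\qquad X'=\{z^2=x^3(x^2+y^2)\}.
\]
The map $\varphi(x,y,z)=(x,y,xz)$ is a finite bijection from $X$ to $X'$, hence
a homeomorphism. For $p=(x,y,z)\in X$ we have $|z|=O(|p|^{3/2})$, so
$\varphi(p)=p+o(|p|)$, and the identity is a tangent map at $0$. The surface $X$
has a $D_4$ singularity, with $\mu^{(2)}=2$ and $\mu^{(1)}=1$. By
\S\ref{isolated} and Theorem~\ref{main},
\[
\Gamma_X(u)=\Gamma_{X'}(u)=2-3u+2u^2.
\]
Away from the origin, $\Eu_X=\one_X$, while $\Eu_{X'}=\one_{X'}+\one_L$, where
$L=\{x=z=0\}$ is the cuspidal edge of $X'$. As $\Gamma_L(u)=u$, formula
\eqref{GammaEu} gives $m_1(X,0)=3$ and $m_1(X',0)=2$.
\qede\end{example}


\end{document}
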